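# Evolution in Banach half-Lie groups: a counterexample to regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Banach half-Lie group need not be regular. The example is a topological group structure on the Banach space $C[0,1]$ whose right translations are affine maps, and in which some right-invariant vector field has no integral curve at all. Generic constant, smooth and $L^p$-controls admit no evolution on any interval, and the Trotter product formula fails. The group is an extension of $\mathbb R$ by an $L^1$-regular half-Lie group, and it embeds into a product of $L^1$-regular half-Lie groups. We also prove that groups with affine right translations and enough linear homomorphisms of this kind are $L^1$-regular if the modelling space is reflexive.

*Classification:* 22E65 (primary); 34G20, 46T05, 58B25.

*Key words:* half-Lie group, regularity, evolution, measurable control, one-parameter subgroup, Trotter formula, extension, Peano's theorem.

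## Introduction and statement of the main results

A *Banach half-Lie group* is a topological group $G$ which is also a smooth Banach manifold, such that every right translation $\rho_g$ is smooth. Left translations need only be continuous. Groups of $C^k$- or Sobolev diffeomorphisms of a compact manifold are the standard examples. Enflo [En] studied one-sided differentiability in connection with Hilbert's fifth problem. The name comes from [KMR], and the theory is developed in [MN] and [BHM].

Put $\mathfrak g:=T_eG$ and $v.g:=T_e\rho_g(v)$. Given a *control* $\gamma\in L^1([0,1],\mathfrak g)$, consider the equation
$$\eta'(t)=\gamma(t).\eta(t)\quad\text{almost everywhere},\tag{1}$$
for curves $\eta$ which are absolutely continuous in the sense of [Gl]. We call $G$ *regular* if every smooth control has a unique solution with $\eta(0)=e$, and *$L^1$-regular* if this holds for every $L^1$-control. This solution is denoted by $\operatorname{Evol}(\gamma)$. If, in addition, $\operatorname{Evol}\colon L^1([0,1],\mathfrak g)\to C([0,1],G)$ is continuous, we call $G$ *well-posed*.

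Is every Banach half-Lie group regular? This is the counterpart, for half-Lie groups, of Milnor's question on Lie groups [Mi]. The right-hand side of (1) is merely continuous in $\eta$, and Peano's theorem fails in every infinite-dimensional Banach space [Go]. Nevertheless, the results available so far are all affirmative:

- Banach–Lie groups are $L^1$-regular, with smooth evolution [Gl, Theorem C].
- Sobolev diffeomorphism groups are $L^1$-regular [BV].
- For semidirect products of Banach–Lie groups with respect to a continuous action, Marquis and Neeb [MN] solve (1) for regulated controls and prove the Trotter formula.
- For half-Lie groups with a right-invariant local addition, Bauer, Harms and Michor [BHM] prove regularity results for the subgroups of differentiable elements.

Regularity of $G$ itself remains a hypothesis in the Hopf–Rinow theorem [BHM, Theorem 7.7]; see also [BM]. Han and Saluta [HS] recently found a non-regular Lie group with a complete modelling space, but such a group cannot be a Banach manifold. To our knowledge, the question for Banach half-Lie groups has remained open.

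We answer it in the negative, within a particularly rigid class which goes back to [En]. An *affine group* is a Banach space $E$ with a topological group structure of the form
$$v*y=y+\pi(y)v,\qquad \pi(y)\in\mathcal L(E),$$
with neutral element $0$. It is a half-Lie group with a global chart, and $(y,v)\mapsto y+v$ is a right-invariant local addition.

**Theorem A.** *There exist an affine group $G$, on a Banach space isomorphic to $C[0,1]$, and a vector $Z\in\mathfrak g$ such that the continuous vector field $g\mapsto Z.g$ has no integral curve on any non-degenerate interval. In particular, no one-parameter subgroup of $G$ has derivative $Z$ at $0$, and $G$ is not regular.*

In this group, failure is the typical behaviour.

**Theorem B.** *The group $G$ of Theorem A can be chosen with the following properties.*

(a) *Let $\mathcal C$ be the space of constant controls, or $C^k([0,1],\mathfrak g)$ with $k\in\mathbb N_0\cup\{\infty\}$, or $L^p([0,1],\mathfrak g)$ with $1\le p<\infty$. The controls for which (1) has a solution on some non-degenerate subinterval form a meagre subset of $\mathcal C$.*

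(b) *There are smooth one-parameter subgroups $\phi,\psi$ of $G$ such that, for $0<t\le\frac12$, the sequence $(\psi(t/k)*\phi(t/k))^k$ has no convergent subsequence.*

(c) *$G$ has a well-posed normal subgroup $N$ which is a closed hyperplane. The quotient map $G\to G/N\cong\mathbb R$ has a section which is a linear homomorphism.*

(d) *The continuous linear homomorphisms from $G$ to well-posed affine groups separate points.*

Thus the extension theorem [Gl, Theorem G] has no analogue for half-Lie groups, and the results of [MN] do not extend to all of them. On the other hand, property (d) does force regularity over a reflexive space.

**Theorem C.** *Let $H$ be an affine group on a reflexive Banach space. If the continuous linear homomorphisms from $H$ to well-posed affine groups separate points, then $H$ is $L^1$-regular.*

We do not decide whether every half-Lie group modelled on a Hilbert space is regular.

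For Theorems B and C we use Glöckner's calculus of measurable controls [Gl]. We solve (1) through successive extensions by integrating $L^1$-functions, read Trotter products as evolutions of discontinuous controls, and pass from small controls to large ones by subdivision. The group law $\odot$ on $L^1$ in [Gl, Section 5] also has the affine form above. For Theorem A, triangular vector fields yield well-posed groups $G_n$, and hence exactly one candidate in $\prod_nG_n$ for each solution in a subgroup $G$. We arrange that the candidate leaves $G$ immediately.

Using $c_0$ to expel a solution is Dieudonné's idea [Di]. The main difficulty here is that $G$ has to be a group. For this we construct equicontinuous triangular vector fields with straight trajectories, whose flows change by a fixed amount under arbitrarily small perturbations. They are modelled on the classical fact that $s\mapsto\mathbf 1_{[0,s]}$ has derivative zero with respect to convergence in measure (cf. [Ro]).

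**Structure of the article.** Section 1 collects basic facts on affine groups, two of which are proved in Appendix A. Section 2 treats groups of triangular maps, and Section 3 contains the vector fields. The group $G$ is built in Section 4. Theorems A and B are proved in Section 5, and Theorem C in Section 6.

## 1 Preliminaries and notation

**1.1.** Banach spaces are real, and integrals are Bochner integrals. We put $\mathbb T:=\mathbb R/\mathbb Z$. Finite products carry the maximum norm or metric. Vectors in $\mathbb R^d$ act on $\mathbb T^d$ by translation, and we use the same symbol for a vector and its class in $\mathbb T^d$.

**1.2.** For any group law $v*y=y+\pi(y)v$ with neutral element $0$, we have $\pi(0)=\mathrm{id}$ and
$$\pi(v*y)=\pi(y)\pi(v),\qquad y^{-1}=-\pi(y)^{-1}y,\qquad v*y^{-1}=\pi(y)^{-1}(v-y).\tag{2}$$
In an affine group $E$, the map $(y,v)\mapsto\pi(y)v=v*y-y$ is continuous. We identify $T_0E$ with $E$, so that $v.y=\pi(y)v$.

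**Lemma 1.3.** *Let $*$ be a group law as in 1.2 on a Banach space $E$. Assume that $\|\pi(y)^{\pm1}\|\le e^{\|y\|}$ for all $y$, and that $y\mapsto\pi(y)v$ is continuous at $0$ for all $v$ in a subset with dense linear span. Then $E$ is an affine group.*

The next lemma plays the role of the pushforward axioms of [Gl].

**Lemma 1.4.** *Let $E,F$ be Banach spaces and $\sigma\colon E\to\mathcal L(F)$ a map such that $(y,f)\mapsto\sigma(y)f$ is continuous. Then $(\eta,\gamma)\mapsto\sigma(\eta(\cdot))\gamma(\cdot)$ is a continuous map*
$$C([0,1],E)\times L^1([0,1],F)\to L^1([0,1],F).$$

**1.5.** In an affine group, the solutions of (1) on $[t_0,t_1]$ are the continuous curves satisfying
$$\eta(t)=\eta(t_0)+\int_{t_0}^t\pi(\eta(s))\gamma(s)\,ds.\tag{3}$$
If $\eta$ is a solution, then so is $t\mapsto\eta(t)*g$, by (2). Hence we may always assume $\eta(t_0)=0$, and solutions on adjacent intervals can be joined. By affine reparametrization, $L^1$-regularity and well-posedness carry over to all compact intervals and to both directions of time.

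**1.6.** In an $L^1$-regular affine group, a constant control $v$ has a unique solution on $\mathbb R$ which vanishes at $0$. It is a $C^1$-curve, written $s\mapsto\exp(sv)$. Let $c\in L^1([t_0,t_1],\mathbb R)$ and $A(t):=\int_{t_0}^tc(s)\,ds$. By the chain rule, $t\mapsto\exp(A(t)v)$ is the solution for the control $cv$ which starts at $0$.

**1.7.** A continuous linear map $\alpha\colon E\to E'$ between affine groups is a homomorphism if and only if $\alpha\circ\pi(y)=\pi(\alpha y)\circ\alpha$ for all $y$. In this case it takes solutions for $\gamma$ to solutions for $\alpha\circ\gamma$.

## 2 Triangular groups are well-posed

**2.1.** For $k\in\mathbb N$, let $F_k$ be the Banach space of continuous functions $f\colon\mathbb R\times\mathbb T^{k-1}\to\mathbb R$ such that $e^{-|u|}f(u,x)\to0$ uniformly in $x$ as $|u|\to\infty$. Its norm is $\sup e^{-|u|}|f(u,x)|$. For $d\in\mathbb N_0$, put
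$$E_d:=\mathbb R\times F_1\times\cdots\times F_d .$$
We regard $y=(a,f_1,\dots,f_d)\in E_d$ as the triangular vector field
$$y(p)=\bigl(a,\ f_1(u),\ f_2(u,x_1),\ \dots,\ f_d(u,x_1,\dots,x_{d-1})\bigr)$$
on $\mathbb R\times\mathbb T^d$, where $p=(u,x_1,\dots,x_d)$. Then $\|y\|=\sup_pe^{-|u|}\|y(p)\|$. We write $a(y):=a$ and define
$$T_y(p):=p+y(p),\qquad \pi(y)v:=v\circ T_y,\qquad v*y:=y+\pi(y)v .$$

**Proposition 2.2.** *$E_d$ is a well-posed affine group, $a\colon E_d\to\mathbb R$ is a homomorphism, and*
$$\|\pi(y)^{\pm1}\|\le e^{|a(y)|}.\tag{4}$$

**Proof.** Solving for one coordinate after another, we see that $T_y$ is a homeomorphism with a triangular inverse. The maps $T_y^{\pm1}$ shift $u$ by $\pm a(y)$. Hence composition with either of them preserves $E_d$, and (4) holds.

We have $T_{v*y}=T_v\circ T_y$, which gives associativity of $*$. The element $0$ is neutral, and $-y\circ T_y^{-1}$ is a left inverse of $y$. So $E_d$ is a group, and clearly $a(v*y)=a(v)+a(y)$.

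Suppose that the components $f_k$ of $v$ have compact support. Then $\pi(y)v\to v$ as $y\to0$, by uniform continuity. Such $v$ are dense, so $E_d$ is an affine group by Lemma 1.3.

We prove well-posedness by induction, starting from $E_0=\mathbb R$. Write the elements of $E_d=E_{d-1}\times F_d$ as $(\bar y,f)$. Then
$$\pi(\bar y,g)(\bar v,f)=(\pi(\bar y)\bar v,\ \sigma(\bar y)f),\qquad \sigma(\bar y)f:=f\circ T_{\bar y}.$$
For $\gamma=(\bar\gamma,\gamma_d)$ and $\eta=(\bar\eta,\eta_d)$ with $\eta(0)=0$, equation (3) is therefore equivalent to
$$\bar\eta=\operatorname{Evol}(\bar\gamma),\qquad \eta_d(t)=\int_0^t\sigma(\bar\eta(s))\gamma_d(s)\,ds .$$
These formulas determine $\eta$ uniquely. By Lemma 1.4, it depends continuously on $\gamma$. $\square$

**2.3.** Let $y\in E_d$. Integral curves of the vector field $y$ on $\mathbb R\times\mathbb T^d$ are determined by their initial points, since their coordinates are obtained successively by integration. Evaluating (3) at a point $p$ shows that $s\mapsto p+\exp(sy)(p)$ is such a curve. Consequently, if $q$ is an integral curve of $y$, then
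$$\exp((s_1-s_0)y)(q(s_0))=\int_{s_0}^{s_1}y(q(s))\,ds\in\mathbb R^{1+d}\tag{5}$$
for all $s_0,s_1$ in its domain.

## 3 Unstable flows with straight trajectories

**3.1.** For $m\in\mathbb N$ and $1\le i\le m$, let $J_i:=[\frac{i-1}m,\frac im]$ and consider the tent function
$$\beta_{m,i}(s):=\operatorname{dist}(s,\mathbb R\setminus J_i).$$
Define $\beta_m,b_m\colon[0,1]\to\mathbb R^m$ by
$$\beta_m:=(\beta_{m,1},\dots,\beta_{m,m}),\qquad b_m(s):=\int_0^s\beta_m(r)\,dr .$$
The entries of $\beta_m(s)$ lie in $[0,\frac1{2m}]$, and at most one of them is non-zero. Thus the curve $b_m$ moves one coordinate at a time.

The following function measures the proportion of coordinates which have already moved.

**Lemma 3.2.** *There is a continuous function $\Phi_m\colon\mathbb R\times\mathbb T^m\times[0,1]\to[0,1]$ such that, for all arguments and all $t\in\mathbb R$:*

(a) $\Phi_m(u+t,\ x+t\beta_m(s),\ s)=\Phi_m(u,x,s)$;

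(b) $\Phi_m(s,b_m(s),s)=s$;

(c) $|\Phi_m(u,x,s)-\Phi_m(u,x,s')|\le 2/m$.

**Proof.** Fix $i$, and put
$$c_i(s):=\int_0^s\beta_{m,i}(r)\,dr-s\beta_{m,i}(s),\qquad \Gamma_i(s):=(c_i(s),\beta_{m,i}(s))\in\mathbb T\times\mathbb R$$
for $s\in[0,1]$. We claim that $\Gamma_i$ is injective on $J_i$. Suppose that $s<s'$ in $J_i$ and $\beta_{m,i}(s)=\beta_{m,i}(s')=h$. Then $\beta_{m,i}>h$ between $s$ and $s'$, whence
$$c_i(s')-c_i(s)=\int_s^{s'}(\beta_{m,i}(r)-h)\,dr>0 .$$
As $c_i$ takes values in $[-\frac12,\frac14]$, the two values also differ in $\mathbb T$. This proves the claim.

By Tietze's theorem, there is a continuous $\chi_i\colon\mathbb T\times\mathbb R\to[0,1]$ with $\chi_i(\Gamma_i(s))=ms-(i-1)$ for $s\in J_i$. The curve $\Gamma_i$ is constant on $[0,\frac{i-1}m]$ and on $[\frac im,1]$. Hence, for every $s\in[0,1]$, the number $\frac1m\chi_i(\Gamma_i(s))$ is the length of $J_i\cap[0,s]$. Put
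$$\Phi_m(u,x,s):=\frac1m\sum_{i=1}^m\chi_i\bigl(x_i-u\beta_{m,i}(s),\ \beta_{m,i}(s)\bigr).$$
Then (a) is immediate, and (b) follows by adding up the lengths. In (c), the $i$-th summands agree unless $\beta_{m,i}(s)\neq0$ or $\beta_{m,i}(s')\ne0$. This happens for at most two indices. $\square$

**3.3.** We choose integers $1=m_1<m_2<\cdots$ recursively. Suppose that $m_1,\dots,m_j$ are chosen. For $u\in\mathbb R$, $x^k\in\mathbb T^{m_k}$ and $s\in[0,1]$, define
$$s_{j+1}:=s,\qquad s_k:=\Phi_{m_k}(u,x^k,s_{k+1})\quad(k=j,\dots,1),$$
$$\Psi_j(u,x^j,\dots,x^1,s):=\bigl(\beta_{m_j}(s_{j+1}),\ \dots,\ \beta_{m_1}(s_2)\bigr).$$
The map $\Psi_j$ is uniformly continuous on the compact set where $|u|\le j+1$. Choose $\delta_j\in\,]0,1]$ such that points of this set at distance at most $\delta_j$ have images at distance at most $1/j$. Then choose $m_{j+1}>m_j$ with
$$3/m_{j+1}\le\delta_j .\tag{6}$$

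**3.4.** For $n\in\mathbb N$, put $d_n:=1+m_1+\cdots+m_n$ and $G_n:=E_{d_n}$. We write the points of $\mathbb R\times\mathbb T^{d_n}$ as
$$p=(u,z,x^n,\dots,x^1),\qquad z\in\mathbb T,\quad x^k\in\mathbb T^{m_k}.$$
Let $\varepsilon_n:=\frac1{2n}$ and $\theta_n(z):=\min\{1,\operatorname{dist}(z,0)/\varepsilon_n\}$. Thus $\theta_n(\varepsilon_ns)=s$ for $s\in[0,1]$. Define functions of $p$ by
$$s_{n+1}:=\theta_n(z),\qquad s_k:=\Phi_{m_k}(u,x^k,s_{k+1})\quad(k=n,\dots,1),$$
and vector fields by
$$X_n:=\bigl(1,\ 0,\ \beta_{m_n}(s_{n+1}),\ \dots,\ \beta_{m_1}(s_2)\bigr),\qquad Y_n:=(0,\varepsilon_n,0,\dots,0),$$
$$Z_n:=X_n+Y_n .$$
The $x^k$-block of $X_n$ depends only on $u,z,x^n,\dots,x^{k+1}$, and it is bounded by $\frac1{2m_k}$. Hence $X_n,Y_n\in G_n$, with $\|X_n\|=1$ and $\|Y_n\|=\varepsilon_n$.

**Proposition 3.5.** *These vector fields have the following properties.*

(a) *$\pi(tX_n)X_n=X_n$ for all $t\in\mathbb R$. Hence $t\mapsto tX_n$ is a one-parameter subgroup of $G_n$.*

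(b) *The modulus*
$$\omega(\delta):=\sup\{\|\pi(y)X_n-X_n\|\colon n\in\mathbb N,\ y\in G_n,\ \|y\|\le\delta\}$$
*tends to $0$ as $\delta\to0$.*

(c) *$\|\exp(sZ_n)-sX_n\|\ge s^2/4$ for all $n\in\mathbb N$ and $|s|\le\frac12$.*

**Proof.** (a) Consider the line $t\mapsto p+tX_n(p)$. The coordinate $z$, and hence $s_{n+1}$, is constant along it. If $s_{k+1}$ is constant along it, then so is $s_k$, by Lemma 3.2(a). By downward induction, $X_n$ is constant along the line.

(b) Fix $j\in\mathbb N$. We first find $r_j\in\,]0,1]$ such that, for all $n$ and all $p,p'\in\mathbb R\times\mathbb T^{d_n}$,
$$|u|\le j,\quad\operatorname{dist}(p,p')\le r_j\quad\Longrightarrow\quad\|X_n(p)-X_n(p')\|\le1/j .\tag{7}$$
The finitely many $n\le j$ are covered by uniform continuity on compact sets, so let $n>j$.

For $k>j$, the entries of the $x^k$-block of $X_n$ lie in $[0,1/j]$, because $m_k\ge k$. The remaining non-constant blocks form the vector
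$$\Psi_j(u,x^j,\dots,x^1,s_{j+1}),\qquad\text{where}\quad s_{j+1}=\Phi_{m_{j+1}}(u,x^{j+1},s_{j+2}).$$
Choose $r_j\le\delta_j$ so small that, in the region $|u|\le j+1$, changing $(u,x^{j+1})$ by at most $r_j$ changes $\Phi_{m_{j+1}}$ by at most $1/m_{j+1}$, uniformly in the last argument. This choice does not depend on $n$. By Lemma 3.2(c), an arbitrary change of $s_{j+2}$ contributes at most $2/m_{j+1}$. Hence
$$|s_{j+1}(p)-s_{j+1}(p')|\le 3/m_{j+1}\le\delta_j$$
by (6), and (7) follows from the choice of $\delta_j$.

Now let $\|y\|\le e^{-j}r_j$. If $|u|\le j$, then $\|y(p)\|\le r_j$, so (7) applies to $p'=T_y(p)$. If $|u|>j$, then
$$e^{-|u|}\|X_n(T_y(p))-X_n(p)\|\le e^{-j}\le1/j .$$
Thus $\omega(e^{-j}r_j)\le1/j$.

(c) Consider the curve
$$q(s):=\bigl(s,\ \varepsilon_ns,\ b_{m_n}(s),\ \dots,\ b_{m_1}(s)\bigr),\qquad s\in[0,1].$$
At $q(s)$ we have $s_{n+1}=s$. Lemma 3.2(b) then gives $s_k=s$ for all $k$. Therefore
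$$X_n(q(s))=\bigl(1,\ 0,\ \beta_{m_n}(s),\ \dots,\ \beta_{m_1}(s)\bigr),$$
and $q$ is an integral curve of $Z_n$.

Let $0\le s\le\frac12$. Since $m_1=1$, the last coordinate of $X_n(q(s))$ is $s$. By (5), the last coordinate of
$$(\exp(sZ_n)-sX_n)(q(0))$$
is $s^2/2$. The last coordinate of
$$(\exp(-sZ_n)+sX_n)(q(s))$$
is $-s^2/2+s^2=s^2/2$. The weight $e^{-|u|}$ is at least $\frac12$ at both points, which proves the estimate for $s$ and for $-s$. $\square$

## 4 The half-Lie group $G$

**4.1.** Let $N_n:=\{y\in G_n\colon a(y)=0\}$. Inside the Banach space of bounded sequences in $\prod_nG_n$, with the supremum norm, define
$$N:=\{(w_n)\colon w_n\in N_n,\ \|w_n\|\to0\},\qquad X:=(X_n),\qquad G:=\mathbb RX\oplus N .$$
Both $N$ and $G$ are closed subspaces. We put $a(tX+w):=t$ for $w\in N$, and note that $|a(y)|\le\|y\|$. The operations $\pi$ and $*$ are applied to sequences componentwise.

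Multiplication by $e^{-|u|}$ identifies $F_k$ with $C_0(\mathbb R\times\mathbb T^{k-1})$. So $N\cong C_0(S)$, where $S$ is a countable disjoint union of such cylinders, and $G\cong C(S\cup\{\infty\})$. The space $S\cup\{\infty\}$ is compact, metrizable and uncountable. By Milutin's theorem (see [AK, Section 4.4]), its space of continuous functions is isomorphic to $C[0,1]$.

**Proposition 4.2.** *$G$ is a subgroup of $\prod_nG_n$, and it is an affine group.*

**Proof.** Let $y=tX+v$ with $v\in N$. By (4), the operators $\pi(y)^{\pm1}$ have norm at most $e^{|t|}$ and map $N$ into $N$. The same applies to $\pi(tX)^{\pm1}$. Thus $w:=\pi(tX)^{-1}v$ lies in $N$, and $y=w*(tX)$. By (2) and Proposition 3.5(a),
$$\pi(y)X-X=\pi(tX)\bigl(\pi(w)X-X\bigr).$$
We have $\pi(w_n)X_n-X_n\in N_n$, and
$$\|\pi(w_n)X_n-X_n\|\le\omega(\|w_n\|)\to0$$
by Proposition 3.5(b). Hence $\pi(y)X-X\in N$. Applying $\pi(y)^{-1}$ gives $\pi(y)^{-1}X-X\in N$ as well.

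So $\pi(y)^{\pm1}$ preserve $G$. By the definition of $*$ and by (2), $G$ is closed under products and inverses.

The map $y\mapsto\pi(y)v$ is continuous at $0$ for $v=X$, by Proposition 3.5(b). It is also continuous at $0$ for finitely supported $v\in N$, by Proposition 2.2. These vectors span a dense subspace of $G$, so Lemma 1.3 applies. $\square$

**Proposition 4.3.** *$N$ is a normal subgroup of $G$ and a well-posed affine group.*

**Proof.** $N$ is the kernel of the homomorphism $a\colon G\to\mathbb R$. Let $\gamma=(\gamma_n)\in L^1([0,1],N)$, and let $\eta_n:=\operatorname{Evol}(\gamma_n)$ in $G_n$. By 1.7, $\eta_n$ takes values in $N_n$. Hence (3) and (4) give
$$\|\eta_n\|_\infty\le\|\gamma_n\|_{L^1}.$$
The right-hand side tends to $0$ by dominated convergence. So $\eta:=(\eta_n)$ is a continuous curve in $N$. It satisfies (3) because each component does, and it is the only solution starting at $0$.

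If $\tilde\gamma$ is a second control, with solution $\tilde\eta$, then
$$\|\tilde\eta_n-\eta_n\|_\infty\le2\|\gamma_n\|_{L^1}+\|\tilde\gamma-\gamma\|_{L^1}.$$
We use this estimate for large $n$, and Proposition 2.2 for the remaining finitely many $n$. It follows that $\operatorname{Evol}$ is continuous at $\gamma$. $\square$

## 5 Controls without evolution

**5.1.** Let $I=[t_0,t_1]$ with $t_0<t_1$, and let $\gamma=(\gamma_n)\in L^1(I,G)$. Let $\eta_n$ be the solution in $G_n$ for the control $\gamma_n$ with $\eta_n(t_0)=0$. Put
$$A(t):=\int_{t_0}^ta(\gamma(s))\,ds,$$
$$D_n(\gamma):=\sup_{t\in I}\|\eta_n(t)-A(t)X_n\|,\qquad r(\gamma):=\min\Bigl\{\tfrac12,\ \sup_{t\in I}|A(t)|\Bigr\}.$$
The function $r$ is continuous on $L^1(I,G)$. By Proposition 2.2, so is each $D_n$.

**Lemma 5.2.** (a) *If (1) has a solution $I\to G$, then $D_n(\gamma)\to0$.*

(b) *If $\gamma_n=(a\circ\gamma)Z_n$ for some $n$, then $D_n(\gamma)\ge r(\gamma)^2/4$ for this $n$.*

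**Proof.** (a) By 1.5, we may assume that the solution $\eta$ starts at $0$. By 1.7, its components are the $\eta_n$, and $a\circ\eta=A$. So $\eta-AX$ is a continuous curve in $N$. Its image is compact, and the $n$-th components tend to $0$ uniformly on compact subsets of $N$.

(b) By 1.6, $\eta_n(t)=\exp(A(t)Z_n)$. Choose $t\in I$ with $|A(t)|=r(\gamma)$ and apply Proposition 3.5(c). $\square$

**Proof of Theorem A.** Since $\varepsilon_n\to0$, the sequence $Y:=(Y_n)$ lies in $N$. Put $Z:=X+Y\in G$. Let $\gamma$ be the constant control $Z$ on an interval $I$ as in 5.1. Then $r(\gamma)>0$, and Lemma 5.2(b) gives $D_n(\gamma)\ge r(\gamma)^2/4$ for all $n$. By Lemma 5.2(a), the vector field $g\mapsto Z.g$ has no integral curve on $I$.

If a one-parameter subgroup $\eta$ had derivative $Z$ at $0$, then differentiating $\eta(h+t)=\eta(h)*\eta(t)$ at $h=0$ would give $\eta'(t)=\pi(\eta(t))Z$. So $\eta$ would be such an integral curve. The modelling space was identified in 4.1. $\square$

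**Proof of Theorem B.** (a) Fix a non-degenerate interval $I\subseteq[0,1]$ with rational endpoints, and form $D_n$ and $r$ from the restrictions of controls to $I$. As $\mathcal C$ embeds continuously into $L^1$, the sets
$$U_k:=\{\gamma\in\mathcal C\colon r(\gamma)>0\text{ and }D_n(\gamma)>r(\gamma)^2/8\text{ for some }n\ge k\}$$
are open. We show that they are dense.

Controls with $r(\gamma)>0$ are dense, since we may add a small multiple of the constant control $X$. Fix such a $\gamma$. Define $P_n\colon G\to N$ by letting $P_n(tX+w)$ be the sequence with $n$-th entry $w_n$ and all other entries $0$. The operators $P_n$ are uniformly bounded and converge to $0$ pointwise, hence uniformly on compact sets. Therefore
$$\gamma^{(n)}:=\gamma-P_n\circ\gamma+(a\circ\gamma)\,P_nY\ \longrightarrow\ \gamma\quad\text{in }\mathcal C .$$
For $L^p$ this follows by dominated convergence, and for $C^k$ by compactness of the images of the derivatives.

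We have $a\circ\gamma^{(n)}=a\circ\gamma$, and the $n$-th component of $\gamma^{(n)}$ is $(a\circ\gamma)Z_n$. By Lemma 5.2(b), $\gamma^{(n)}\in U_k$ for $n\ge k$. So $U_k$ is dense.

By Lemma 5.2(a), no control in $\bigcap_kU_k$ has a solution on $I$. There are only countably many intervals $I$, and every non-degenerate interval contains one of them. This proves (a).

(b) Each $Y_n$ is a constant vector field, so $\pi(y)Y=Y$ for all $y\in G$. Together with Proposition 3.5(a), this shows that $\phi(t):=tX$ and $\psi(t):=tY$ are one-parameter subgroups, and that $\psi(t)*\phi(t)=tZ$.

Fix $t\in\,]0,\frac12]$ and put $g_k:=\frac tkZ$. As in the proof of [Gl, Theorem I], we interpolate the powers of $g_k$. Define $\zeta_k\colon[0,t]\to G$ by
$$\zeta_k\bigl(\tfrac{jt}k+h\bigr):=(hZ)*g_k^{\,j}\qquad\bigl(0\le j<k,\ \ 0\le h\le\tfrac tk\bigr).$$
By (2), $\zeta_k$ solves (1) for the piecewise continuous control $\frac{jt}k+h\mapsto\pi(hZ)^{-1}Z$. These controls converge uniformly to $Z$ as $k\to\infty$.

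Since $G_n$ is well-posed, the $n$-th component of $g_k^{\,k}=\zeta_k(t)$ converges to $\exp(tZ_n)$. Any limit of a subsequence in $G$ would thus be $(\exp(tZ_n))_n$, and would lie in $tX+N$. This contradicts Proposition 3.5(c).

(c) Apply Proposition 4.3, with the section $t\mapsto tX$.

(d) Use the projections $G\to G_n$ and Proposition 2.2. $\square$

**Remark 5.3.** By (d), solutions in $G$ are unique whenever they exist. Even on its domain, $\operatorname{Evol}$ is discontinuous. Indeed, the constant controls $X+P_nY$ converge to $X$. Their evolutions exist, with $n$-th component $\exp(tZ_n)$ and $k$-th component $tX_k$ for $k\ne n$. At $t=\frac12$ they have distance at least $\frac1{16}$ from the evolution $tX$ of $X$.

## 6 Affine groups on reflexive spaces

**Proof of Theorem C.** Let $\mathcal A$ be a point-separating family of continuous linear homomorphisms from $H$ to well-posed affine groups. Uniqueness of solutions follows from 1.7.

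By continuity of the group operations, there are $\varrho,C>0$ with $\|\pi(y)^{\pm1}\|\le C$ for $\|y\|\le\varrho$. Given $\gamma\in L^1([0,1],H)$, subdivide $[0,1]$ into intervals on which the integral of $\|\gamma\|$ is at most $\varrho/C$. By 1.5, it suffices to treat each of them separately. We may thus assume $C\|\gamma\|_{L^1}\le\varrho$.

Let $\tau_k(s):=\lfloor ks\rfloor/k$. Define $\eta_k$ successively on the intervals $[\frac jk,\frac{j+1}k]$ by
$$\eta_k(t):=\int_0^t\pi\bigl(\eta_k(\tau_k(s))\bigr)\gamma(s)\,ds .$$
Induction on $j$ gives $\|\eta_k\|_\infty\le\varrho$ and
$$\|\eta_k(t)-\eta_k(t')\|\le C\int_{t'}^t\|\gamma(s)\|\,ds\qquad(t'\le t).\tag{8}$$
By (2), $\eta_k$ solves (1) for the control
$$\gamma_k(s):=\pi(w_k(s))\gamma(s),\qquad w_k(s):=\eta_k(\tau_k(s))*\eta_k(s)^{-1}.$$
Formulas (2) and (8) show that $w_k\to0$ uniformly. As $\|\gamma_k(s)\|\le C^2\|\gamma(s)\|$, dominated convergence yields $\gamma_k\to\gamma$ in $L^1$. Consequently
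$$\alpha\circ\eta_k\to\xi_\alpha:=\operatorname{Evol}(\alpha\circ\gamma)$$
uniformly, for each $\alpha\in\mathcal A$.

Fix $t$. Every weak cluster point $y$ of the bounded sequence $(\eta_k(t))_k$ satisfies $\alpha(y)=\xi_\alpha(t)$ for all $\alpha\in\mathcal A$. So there is at most one cluster point. By reflexivity, $\eta_k(t)$ converges weakly to some $\eta(t)\in H$.

The estimate (8) passes to weak limits, so $\eta$ is continuous in norm. Finally, for each $\alpha\in\mathcal A$,
$$\alpha\Bigl(\int_0^t\pi(\eta(s))\gamma(s)\,ds\Bigr)=\int_0^t\pi(\xi_\alpha(s))\,\alpha(\gamma(s))\,ds=\xi_\alpha(t)=\alpha(\eta(t)).$$
Since $\mathcal A$ separates points, $\eta$ satisfies (3). $\square$

## A Proofs for Section 1

**Proof of Lemma 1.3.** As $\pi$ is locally bounded, $y\mapsto\pi(y)v$ is continuous at $0$ for every $v\in E$. Let $y'\to y$. Then
$$w:=y'*y^{-1}=\pi(y)^{-1}(y'-y)\to0,$$
and hence $\pi(y')v=\pi(y)\pi(w)v\to\pi(y)v$. Using local boundedness again, we see that $(y,v)\mapsto\pi(y)v$ is continuous. So multiplication is continuous.

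By (2), $\|w^{-1}\|\le e^{\|w\|}\|w\|\to0$. Therefore $(y')^{-1}=y^{-1}*w^{-1}\to y^{-1}$. $\square$

**Proof of Lemma 1.4.** By the uniform boundedness principle, $\sigma$ is bounded on compact sets. Approximating $\gamma$ almost everywhere by simple functions shows that $\sigma(\eta)\gamma$ is strongly measurable. It is therefore integrable.

Let $\eta_k\to\eta$ uniformly and $\gamma_k\to\gamma$ in $L^1$. The union of the images of $\eta$ and all $\eta_k$ is compact, so $\|\sigma\|\le C$ on it for some $C$. Then
$$\|\sigma(\eta_k)\gamma_k-\sigma(\eta)\gamma\|_{L^1}\le C\|\gamma_k-\gamma\|_{L^1}+\int_0^1\bigl\|\bigl(\sigma(\eta_k(s))-\sigma(\eta(s))\bigr)\gamma(s)\bigr\|\,ds .$$
The integral tends to $0$ by dominated convergence. $\square$
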